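\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bj}{\mathbf j}
\newcommand{\bb}{\mathbf b}
\newcommand{\ba}{\mathbf a}
\newcommand{\bff}{\mathbf f}
\newcommand{\bB}{\mathbf B}
\newcommand{\bS}{\mathbf S}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bR}{\mathbf R}
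\newcommand{\bG}{\mathbf G}
\newcommand{\bO}{\boldsymbol\Omega}
\newcommand{\bp}{\boldsymbol\psi}
\newcommand{\bc}{\boldsymbol\chi}
\newcommand{\bx}{\boldsymbol\xi}
\newcommand{\hu}{\widehat{\mathbf u}}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathbb W}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\vn}{v_{\mathbf n}}
\newcommand{\dt}{\partial_t}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\n}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Two-Phase Flows on Evolving Surfaces]{Diffuse Interface Model for Two-Phase Flows on Evolving Surfaces with Different Densities: Well-Posedness in the Energy Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cahn--Hilliard--Navier--Stokes system with non-matched densities on a prescribed evolving surface is shown to be globally well-posed for initial data of finite energy. Weak solutions are unique, even if no energy inequality is assumed. They satisfy the energy identity, depend continuously on the data and are strong for positive times. Viscosity and non-degenerate mobility may depend on the phase field, and the potential may be any continuous semiconvex function on $[-1,1]$, so that the logarithmic and the double obstacle potential are both covered. The result also holds on the flat torus. Uniqueness is proved by duality. It rests on an $H^1$-estimate, with an arbitrarily small power loss at the initial time, for a Stokes system transported by the diffusive mass flux, and on an integration by parts in time which removes the difference of the two fluxes.
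\end{abstract}
\maketitle

\section{Introduction}
The model of Abels, Garcke and Gr\"un \cite{AGG} describes two viscous incompressible fluids of different densities which are separated by a diffuse interface. It differs from model H in that the density depends on the phase field and momentum is also carried by a diffusive mass flux $\bJ_\rho$. Abels, Garcke and Poiatti \cite{AGP1} derived its counterpart on an evolving surface $\Gamma(t)\subset\R^3$. If the normal velocity $\vn$ is prescribed, their system reads
\begin{equation}\label{main}
\begin{cases}
\rho\bP\dt^\circ\bv+((\rho\bv+\bJ_\rho)\cdot\nabla_\Gamma)\bv+\vn\bH(\rho\bv+\bJ_\rho)-2\bP\dv_\Gamma(\nu(\vp)\E_S(\bv))+\nabla_\Gamma\pi\\
\qquad=-\bP\dv_\Gamma(\nabla_\Gamma\vp\otimes\nabla_\Gamma\vp)+2\bP\dv_\Gamma(\nu(\vp)\vn\bH)+\frac\rho2\nabla_\Gamma\vn^2,\\
\dv_\Gamma\bv=-H\vn,\\
\dt^\circ\vp+\bv\cdot\nabla_\Gamma\vp=\dv_\Gamma(m(\vp)\nabla_\Gamma\mu),\\
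\mu=-\Delta_\Gamma\vp+\Psi'(\vp),
\end{cases}
\end{equation}
with $\bJ_\rho=-\frac{\widetilde\rho_1-\widetilde\rho_2}2m(\vp)\nabla_\Gamma\mu$. One looks for the tangential velocity $\bv$, the pressure $\pi$, the phase field $\vp$ and the chemical potential $\mu$. The density $\rho$ is affine in $\vp$, and $\nu$, $m$, $\Psi$ are the viscosity, the mobility and the potential. Further, $\bP$ is the tangential projection, $\bH$ the Weingarten map, $H$ its trace, $\E_S$ the symmetric covariant gradient and $\dt^\circ$ the normal time derivative.

For $m\equiv1$, strong solutions of \eqref{main} were constructed for short times in \cite[Theorem 4.1]{AGP1}. The same authors proved in \cite{AGP2} that they exist globally and are unique, provided that $\bv_0\in\bH^1$, $\mu_0\in H^1$ and $|\Psi'|$ grows at least like $|\ln(1-|s|)|^\gamma$, $\gamma>\frac12$, at the pure phases. They also pointed out that their estimates yield weak solutions. Well-posedness of weak solutions on evolving surfaces is known for a single fluid \cite{ORZ} and, by work of Elliott and Sales \cite{ES}, for matched densities.

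The picture in planar domains is similar. For matched densities, weak solutions are unique by Giorgini, Miranville and Temam \cite{GMT}. For different densities, weak solutions exist by Abels, Depner and Garcke \cite{ADG}, and global strong solutions are due to Giorgini \cite{Gio} in the periodic case and to Abels, Garcke and Giorgini \cite{AGGio} in bounded domains. Recently, Stange \cite{Sta} and Grasselli, Ouyang and Wu \cite{GOW} treated strong solutions of extended models with non-constant mobility, building on the work of Conti, Galimberti, Gatti and Giorgini \cite{CGGG} on the Cahn--Hilliard equation. In these results for different densities, uniqueness requires at least one of the two solutions to be strong and strictly separated from $\pm1$. We are not aware of a uniqueness theorem for weak solutions with $\widetilde\rho_1\ne\widetilde\rho_2$ in any two-dimensional geometry.

Our main result, Theorem \ref{thm:main}, is the global well-posedness of \eqref{main} in the energy space, with variable mobility and without any growth condition on $\Psi'$. There are two obstacles. First, for data of finite energy one only expects $|\nabla\bJ_\rho|\sim t^{-1}$, so that the velocity is transported by a field which is not known to lie in $L^1(0,T;W^{1,\infty})$. We show that $H^1$-regularity is nevertheless propagated down to time $t$ with a loss $t^{-\eps}$. Second, without uniform separation we have no Lipschitz estimate for the difference of two fluxes. However, up to controlled terms this difference is the time derivative of a field $\bx$ whose $L^2$-norm is equivalent to $\n{\vp_1-\vp_2}_{H^{-1}}$, and we move the derivative onto the other factors. This gains a positive power of $t$, which absorbs the loss.

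Several tools come from earlier work. The mobility-weighted $H^{-1}$-norm is that of \cite{BB,CGGG}, and our regularity estimate for the convective Cahn--Hilliard equation is a time-discrete version of those in \cite{AGGio,CGGG,GOW}. Estimates for material derivatives, and uniqueness by duality in weak norms, are familiar from Hoff's work on compressible flows \cite{Hoff1,Hoff2}. Estimates with a small loss for non-Lipschitz transport go back to Bahouri and Chemin \cite{BC}.

The paper is organized as follows. Section \ref{sec:setting} contains the geometric and functional setting, and Section \ref{sec:result} the main result. In Section \ref{sec:pull} we pull the system back to $\Gamma_0$. The pullback problem is solved in Section \ref{sec:wp}, and the main result is deduced in Section \ref{sec:proof}. Two appendices contain the elliptic estimates and the computation of the pullback equations.

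\section{Flow map and functional setting}\label{sec:setting}
\subsection{An area-preserving flow map}\label{sec:flow}
We keep the geometric hypotheses of \cite[Section 3.1]{AGP1}. The closed, connected, oriented $C^6$-surface $\Gamma_0$ is transported by a bounded $C^6$ vector field during the time interval $[0,T]$, and $\int_{\Gamma(t)}H\vn=0$ for all $t$. The normal flow map is then of class $C^5$, and $H$, $\vn$ are of class $C^4$.

Let $\Pi$ be the mean-free solution of $-\Delta_\Gamma\Pi=H\vn$ and let $\hu=\nabla_\Gamma\Pi$. By \cite[Lemma A.1]{AGP1}, $\Pi$ is $C^1$ in time with values in $W^{4,p}$ for all $p<\infty$. By Schauder estimates it is bounded in $C^{4,1/2}$, hence continuous with values in $C^4$. Thus $\mathbf W=\hu+\vn\mathbf n$ generates $C^3$-diffeomorphisms $X_t:\Gamma_0\to\Gamma(t)$, which are $C^1$ in time. They preserve area, because $\dv_\Gamma\mathbf W=0$. With the material derivative $\dt^\bullet$ along $\mathbf W$, set
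\[
\bB=\nabla_\Gamma\hu+\vn\bH,\qquad \ba=\bP\dt^\bullet\hu+\vn\bH\hu-\tfrac12\nabla_\Gamma\vn^2 .
\]
We identify functions and tangential tensors on $\Gamma(t)$ with their pullbacks under $X_t$ to $\Sigma:=\Gamma_0$. The induced metric becomes a metric $g(t)$ on $\Sigma$, and with $\bS=\frac12(\bB+\bB^T)$ we have
\begin{equation}\label{geo}
\begin{gathered}
g\in C^1([0,T];C^2(\Sigma)),\qquad \bB\in C^1([0,T]\times\Sigma),\qquad \ba\in C([0,T]\times\Sigma),\\
\dt g=2g(\bS\,\cdot,\cdot),\qquad\operatorname{tr}\bS=0 .
\end{gathered}
\end{equation}
We also write $\bO=\bB^T-\bB$. The area form of $g(t)$ does not depend on $t$. Hence neither does the divergence of a vector field, nor the directional derivative $\bu\cdot\nabla f$ of a function.

\subsection{Function spaces and inequalities}
All differential operators, the $L^2$-product $(\cdot,\cdot)$ and its norm $\n\cdot$ refer to $g(t)$. We write $\nabla_{\bb}$ for the covariant derivative along $\bb$, $\E$ for the symmetric gradient, $\mathcal K$ for the Gaussian curvature and $\overline f$ for the mean value. The spaces $\bL^2_\sigma$, $\bH^1_\sigma$, $\bH^2_\sigma$ of divergence-free fields are independent of $t$, and their norms are uniformly equivalent. For a compact interval $I$ let
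\[
\W(I)=L^2(I;\bH^2_\sigma)\cap H^1(I;\bL^2_\sigma)\hookrightarrow C(I;\bH^1_\sigma)\cap L^4(I;\mathbf W^{1,4}).
\]
The following inequalities hold uniformly in $t$, $2\le p<\infty$ and $\lambda\ge1$:
\begin{gather}
\n f_{L^4}^2\le C\n f\n f_{H^1},\qquad \n f_{L^\infty}^2\le C\n f\n f_{H^2},\qquad\n f_{L^p}\le C\sqrt p\,\n f_{H^1},\label{GN}\\
\n f_{L^\infty}\le C\sqrt{\ln(e+\lambda)}\,\n f_{H^1}+C\lambda^{-1}\n f_{H^2}.\label{BG}
\end{gather}
The last one is the Brezis--Gallouet inequality \cite{BGa}. Let $\curl$ be the scalar curl, $\curl^*$ its adjoint and $A=\curl^*\curl$. For divergence-free $\bp$, the field $A\bp$ is divergence-free, and the Weitzenb\"ock formula gives
\begin{equation}\label{hodge}
\begin{gathered}
-2\dv\E\bp=A\bp-2\mathcal K\bp,\qquad \n\bp_{H^2}\simeq\n\bp+\n{A\bp},\\
\n\bp_{H^1}\simeq\n\bp+\n{\curl\bp}\simeq\n\bp+\n{\E\bp}.
\end{gathered}
\end{equation}

\section{Assumptions and main result}\label{sec:result}
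We make the following assumptions.
\begin{enumerate}[label=$(L_{\arabic*})$]
\item\label{L1} $\Psi(s)=F(s)-\frac{\theta_0}2s^2$, where $\theta_0\ge0$ and $F:[-1,1]\to\R$ is continuous and convex. We set $F=+\infty$ outside $[-1,1]$.
\item $\nu\in C^1([-1,1])$ and $m\in C^2([-1,1])$ are strictly positive.
\item\label{L3} $\rho(s)=\frac{\widetilde\rho_1+\widetilde\rho_2}2+\kappa s$, where $\widetilde\rho_1,\widetilde\rho_2>0$ and $\kappa=\frac{\widetilde\rho_1-\widetilde\rho_2}2$.
\end{enumerate}
The last equation of \eqref{main} is understood as $\beta:=\mu+\Delta\vp+\theta_0\vp\in\partial F(\vp)$. Adding a linear function to $F$ only shifts $\mu$ by a constant, so we may assume $0\in\partial F(0)$. We call $\vp_0$ \emph{admissible} if $\vp_0\in H^1(\Gamma_0)$, $|\vp_0|\le1$ and $|\overline{\vp_0}|<1$. We call it \emph{regular} if, in addition, $\vp_0\in H^2(\Gamma_0)$ and $-\Delta\vp_0+\beta_0\in H^1(\Gamma_0)$ for some $\beta_0\in\partial F(\vp_0)$.

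Weak solutions are the distributional solutions with the regularity given by the energy, see Definition \ref{def:weak}. No energy inequality is part of the definition.

\begin{theorem}[Global well-posedness in the energy space]\label{thm:main}
Assume the hypotheses of Section \ref{sec:flow} and \ref{L1}--\ref{L3}. Let $\bv_0\in\bL^2(\Gamma_0)$ be tangential with $\dv_\Gamma\bv_0=-H\vn$, and let $\vp_0$ be admissible.
\begin{enumerate}[(i)]
\item Problem \eqref{main} has a weak solution on $[0,T]$, and $(\bv,\vp,\nabla_\Gamma\mu)$ is unique.
\item The pair $(\bv,\vp)$ belongs to $C([0,T];\bL^2\times H^1)$, satisfies the energy identity \eqref{energy}, and depends continuously in this space on $(\bv_0,\vp_0)\in\bL^2\times H^1$.
\item For every $\tau\in(0,T)$ and $p<\infty$,
\begin{gather*}
\bv\in L^2(\tau,T;\bH^2),\qquad\dt^\circ\bv\in L^2(\tau,T;L^2),\qquad\dt^\circ\vp\in L^2(\tau,T;H^1),\\
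\vp\in L^\infty(\tau,T;W^{2,p}),\qquad\mu\in L^\infty(\tau,T;H^1)\cap L^2(\tau,T;H^3),
\end{gather*}
and \eqref{main} holds almost everywhere with a pressure $\pi\in L^2(\tau,T;H^1)$.
\item If moreover $F\in C^1((-1,1))$ and, for both signs,
\begin{equation}\label{growth}
\limsup_{\delta\to0^+}\frac{|F'(\pm(1-\delta))|}{\sqrt{|\ln\delta|}}=\infty,
\end{equation}
then for every $\tau\in(0,T)$ there is $\delta>0$ with $\sup_{t\in[\tau,T]}\n{\vp(t)}_{C(\Gamma(t))}\le1-\delta$.
\end{enumerate}
If $\bv_0\in\bH^1(\Gamma_0)$ and $\vp_0$ is regular, then (iii) and (iv) hold with $\tau=0$.
\end{theorem}

\begin{remark}
A smooth potential restricted to $[-1,1]$ satisfies \ref{L1}. So the separated local solution of \cite[Theorem 4.1]{AGP1} is the restriction of the global solution above. The logarithmic potential, and all potentials admitted in \cite{AGP2}, satisfy \ref{L1} and \eqref{growth}. The choice $F=0$ on $[-1,1]$ is the double obstacle potential. If $\partial F$ is multivalued, $\mu$ is in general determined only up to a function of time.
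\end{remark}

\begin{remark}
Only \eqref{geo} is used in the proof. Taking for $\Sigma$ the flat torus and $\bB=0$, $\ba=0$ in Theorem \ref{thm:pull}, we obtain uniqueness of weak solutions for the model of \cite{AGG} with periodic boundary conditions in two dimensions.
\end{remark}

\begin{remark}
Condition \eqref{growth} enters only in (iv), and we do not know whether it can be replaced there by $|F'(s)|\to\infty$ as $|s|\to1$. We do not treat degenerate mobilities. Nor do we treat no-slip boundaries, where the vorticity estimate of Section \ref{sec:lin} would produce boundary terms.
\end{remark}

\section{Pullback equations}\label{sec:pull}
Let $\bu$ be the pullback of $\bv-\hu$ and let $\bj=-m(\vp)\nabla\mu$, so that $\bJ_\rho=\kappa\bj$. We abbreviate $\rho=\rho(\vp)$ and $\nu=\nu(\vp)$. As shown in Appendix \ref{app:pull}, system \eqref{main} is equivalent to $\dv\bu=0$ and
\begin{gather}
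\rho\dt\bu+\nabla_{\rho\bu+\kappa\bj}\bu+2\rho\bB\bu+\kappa\bB\bj+\rho\ba-2\dv(\nu(\E\bu+\bS))+\nabla\pi=-\dv(\nabla\vp\otimes\nabla\vp),\label{NS}\\
\dt\vp+\bu\cdot\nabla\vp+\dv\bj=0,\qquad\beta=\mu+\Delta\vp+\theta_0\vp\in\partial F(\vp).\label{CH}
\end{gather}
Note that $\dt\rho+\dv(\rho\bu+\kappa\bj)=0$. Using this identity and \eqref{geo}, and testing \eqref{NS} with a divergence-free field $\bp$, we find
\begin{equation}\label{weak}
\begin{aligned}
\ddt(\rho\bu,\bp)={}&(\bu,\rho\dt\bp+\nabla_{\rho\bu+\kappa\bj}\bp)-(2\nu(\E\bu+\bS),\E\bp)\\
&+(\nabla\vp\otimes\nabla\vp,\nabla\bp)+(\rho\bO\bu-\kappa\bB\bj-\rho\ba,\bp).
\end{aligned}
\end{equation}

\begin{definition}\label{def:weak}
Let $\bu\in L^\infty(0,T;\bL^2_\sigma)\cap L^2(0,T;\bH^1)$. A pair $(\vp,\mu)$ is a weak solution of \eqref{CH} if
\[
\vp\in C_w([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;H^{-1}),\qquad\mu\in L^2(0,T;H^1),
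\]
$\vp(0)=\vp_0$, the first relation in \eqref{CH} holds in $H^{-1}$ and the second almost everywhere. The triple $(\bu,\vp,\mu)$ is a weak solution of \eqref{NS}--\eqref{CH} if, in addition, $\bu\in C_w([0,T];\bL^2_\sigma)$, $\bu(0)=\bu_0$, and \eqref{weak} holds in $\mathcal D'(0,T)$ for all $\bp\in C^1([0,T];\bH^2_\sigma)$. In this case $(\bu+\hu,\vp,\mu)$ is called a weak solution of \eqref{main}.
\end{definition}

Weak solutions satisfy $|\vp|\le1$ and $\overline{\vp(t)}=\overline{\vp_0}$. The energy is $E=E_{\rm kin}+E_{\rm free}$, where $E_{\rm kin}=\frac12\int_\Sigma\rho|\bu|^2$ and $E_{\rm free}=\int_\Sigma\frac12|\nabla\vp|^2+\Psi(\vp)$. The energy identity reads
\begin{equation}\label{energy}
\begin{gathered}
E(t)+\int_0^t\!\int_\Sigma\big(2\nu|\E\bu|^2+m(\vp)|\nabla\mu|^2\big)=E(0)-\int_0^t\mathcal W,\\
\mathcal W=(\rho\bS\bu+\kappa\bB\bj+\rho\ba,\bu)+(2\nu\bS,\E\bu)+(\bS\nabla\vp,\nabla\vp).
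\end{gathered}
\end{equation}

\section{Global well-posedness of the pullback problem}\label{sec:wp}
\begin{theorem}\label{thm:pull}
Let $\Sigma$ be a closed, connected, oriented surface, let $g,\bB,\ba$ satisfy \eqref{geo}, and assume \ref{L1}--\ref{L3}. For $\bu_0\in\bL^2_\sigma$ and admissible $\vp_0$, problem \eqref{NS}--\eqref{CH} has a weak solution, and $(\bu,\vp,\nabla\mu)$ is unique. The pair $(\bu,\vp)$ lies in $C([0,T];\bL^2_\sigma\times H^1)$, depends continuously on the data in this space, and satisfies \eqref{energy}. Moreover, $\bu\in\W([\tau,T])$ for all $\tau>0$, and also for $\tau=0$ if $\bu_0\in\bH^1_\sigma$ and $\vp_0$ is regular.
\end{theorem}

We prepare the proof with a lemma, which is proved in Appendix \ref{app:ell}. The Lipschitz bound in part (a) is what allows us to work without separation.

\begin{lemma}\label{lem:ell}
Let $\vp\in H^2$ and $f\in H^1$ satisfy $\beta:=f+\Delta\vp\in\partial F(\vp)$. Suppose that $\n\vp_{H^1}\le M$, $|\overline\vp|\le1-M^{-1}$ and $\n{\nabla f}\le M\Lambda$ for some $M,\Lambda\ge1$. Then the following holds with constants independent of $\Lambda$ and $t$.
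\begin{enumerate}[(a)]
\item $\n\vp_{H^2}^2+\n{\nabla\vp}_{L^\infty}^2+\n f_{H^1}\le C\Lambda$. For $2\le p<\infty$, $\n\beta_{L^p}\le C\sqrt p\,\Lambda$ and $\n\vp_{W^{2,p}}\le C_p\Lambda$.
\item Let $\zeta,z\in H^1$ with $-\dv(m(\vp)\nabla\zeta)=z$, and set $x=\n{\nabla\zeta}$, $y=\n{\nabla z}+\Lambda x$. Then
\[
\n{\nabla\zeta}_{H^2}\le Cy,\qquad\n z^2+\n{\nabla\zeta}_{H^1}^2+\n{\nabla\zeta}_{L^\infty}^2\le Cxy .
\]
\item For $\bw\in\bL^2_\sigma$ we have $\n{\bw\cdot\nabla\vp}_{H^{-1}}\le C\Lambda^{1/2}\n{\rho(\vp)\bw}_{(\bH^1_\sigma)'}$.
\end{enumerate}
\end{lemma}

Here $\n\bff_{(\bH^1_\sigma)'}$ is the supremum of $(\bff,\bc)$ over the unit ball of $\bH^1_\sigma$. The next two propositions are proved in Sections \ref{sec:CH} and \ref{sec:lin}.

\begin{proposition}\label{prop:CH}
Let $\bu\in L^\infty(0,T;\bL^2_\sigma)\cap L^2(0,T;\bH^1)$ and let $\vp_0$ be admissible. Then \eqref{CH} has a weak solution, and $(\vp,\nabla\mu)$ is unique. It has the following properties.
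\begin{enumerate}[(a)]
\item $\vp\in C([0,T];H^1)$, and $E_{\rm free}$ is absolutely continuous with
\begin{equation}\label{Efree}
\ddt E_{\rm free}+\int_\Sigma m(\vp)|\nabla\mu|^2=-(\nabla\vp\otimes\nabla\vp,\nabla\bu+\bS).
\end{equation}
\item The functions $\Lambda=1+\n{\nabla\mu}$ and $K=\Lambda^2+\Lambda\n\bu_{H^1}+\n{\nabla\dt\vp}$ satisfy
\begin{gather}
\sup_{[0,T]}\n\vp_{H^1}+\int_0^T\Lambda^2\,dt+\esssup_{(0,T)}t\Lambda^2+\int_0^TtK^2\,dt\le C,\label{LK}\\
\n{\nabla\mu}_{H^2}\le CK,\qquad\n{\nabla\mu}_{H^1}^2+\n{\nabla\mu}_{L^\infty}^2+\n{\dt\vp}^2\le C\Lambda K.\label{muK}
\end{gather}
The constants depend on $\bu$ and $\vp_0$ only through their norms and $1-|\overline{\vp_0}|$. If $\vp_0$ is regular, then $\Lambda\in L^\infty(0,T)$ and $K\in L^2(0,T)$.
\item Let $(\vp_i,\mu_i)$, $i=1,2$, be solutions with velocities $\bu_i$ and the same initial value. Let $z=\vp_1-\vp_2$, let $\zeta$ be the mean-free solution of $-\dv(m(\vp_1)\nabla\zeta)=z$, and define $x,y$ as in Lemma \ref{lem:ell}(b) with $\Lambda=\Lambda_1+\Lambda_2$. Then
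\begin{equation}\label{stab}
D(\tau):=\sup_{[0,\tau]}x+\n y_{L^2(0,\tau)}\le C\int_0^\tau\n{(\bu_1-\bu_2)\cdot\nabla\vp_1}_{H^{-1}}\,dt .
\end{equation}
\end{enumerate}
\end{proposition}

Lemma \ref{lem:ell} applies to $\vp(t)$ with $f=\mu+\theta_0\vp$ and this $\Lambda$, and we use it without further mention. On the intervals $I_\tau=[\tau/2,\tau]$, estimate \eqref{LK} gives
\begin{equation}\label{dyad}
\n\Lambda_{L^\infty(I_\tau)}+\n{\sqrt{\Lambda K}}_{L^4(I_\tau)}\le C\tau^{-1/2},\qquad\n{\sqrt{\Lambda K}}_{L^2(I_\tau)}\le C\tau^{-1/4}.
\end{equation}

\begin{proposition}\label{prop:lin}
Let $\bu,\vp,\mu$ be as in Proposition \ref{prop:CH}. Let $\mathcal R$ be a linear first order differential operator with measurable coefficients such that $|\mathcal R\bp|\le r(|\bp|+|\nabla\bp|)$, where $r\in L^4((0,T)\times\Sigma)$. Let $I=[t_0,t_1]\subset(0,T]$, $\bff\in L^2(I;\bL^2)$ and $\bp_*\in\bH^1_\sigma$. Then
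\begin{equation}\label{lin}
\pm(\rho\dt\bp+\kappa\nabla_{\bj}\bp)-2\dv(\nu\E\bp)+\nabla q=\mathcal R\bp+\bff,
\end{equation}
with $\bp(t_0)=\bp_*$ for the upper sign and $\bp(t_1)=\bp_*$ for the lower sign, has a unique solution $\bp\in\W(I)$, with some $q\in L^2(I;H^1)$. If $\vp_0$ is regular, $t_0=0$ is allowed.

Furthermore, for every $\eps>0$ there are $T_1\in(0,T]$ and $C>0$, independent of $I,\bff,\bp_*$, such that, whenever $0<t_0<t_1\le T_1$ and $I_\tau\subset I$,
\begin{equation}\label{loss}
\n\bp_{C(I;H^1)}+\n\bp_{L^2(I;H^2)}+\tau^{1/4}\n{\dt\bp}_{L^2(I_\tau;L^2)}\le Ct_0^{-\eps}\big(\n{\bp_*}_{H^1}+\n\bff_{L^2(I;L^2)}\big).
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:pull}: regularity of weak solutions}\label{sec:reg}
Let $(\bu,\vp,\mu)$ be any weak solution. Proposition \ref{prop:CH} applies to $(\vp,\mu)$. Take $s>0$ with $\bu(s)\in\bH^1$, or $s=0$ if $\bu_0\in\bH^1$ and $\vp_0$ is regular, and let $I=[s,T]$. By \eqref{GN} and \eqref{muK}, $\bu$ and $\bj$ belong to $L^4(I\times\Sigma)$. Hence \eqref{weak} extends by density to all $\bp\in\W(I)$.

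Let $\widetilde\bu\in\W(I)$ solve \eqref{lin} with the upper sign, $\widetilde\bu(s)=\bu(s)$ and
\[
\mathcal R\bp=-\rho\nabla_{\bu}\bp-2\rho\bB\bp,\qquad\bff=-\kappa\bB\bj-\rho\ba+2\dv(\nu\bS)-\Delta\vp\nabla\vp .
\]
Note that $\n\bff\le C\Lambda$. The field $\widetilde\bu$ satisfies \eqref{weak} with the transport field $\rho\bu+\kappa\bj$ unchanged and with $\widetilde\bu$ in all other places. So for $\bp\in\W(I)$
\[
\ddt(\rho(\bu-\widetilde\bu),\bp)=\big(\bu-\widetilde\bu,\ \rho\dt\bp+\nabla_{\rho\bu+\kappa\bj}\bp+2\dv(\nu\E\bp)-\rho\bO\bp\big).
\]
By Proposition \ref{prop:lin} with the lower sign, we can make the right-hand side vanish on $[s,t]$ and prescribe $\bp(t)\in\bH^1_\sigma$ arbitrarily. Therefore $\bu=\widetilde\bu\in\W(I)$, and \eqref{NS} holds almost everywhere with $\pi=q-\frac12|\nabla\vp|^2$.

For each $\tau$ there is $s\in(\tau/4,\tau/2)$ with $\n{\bu(s)}_{H^1}^2\le C/\tau$. Applying \eqref{loss} on $[s,\tau]$, we obtain
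\begin{equation}\label{uest}
\n\bu_{C(I_\tau;H^1)}+\tau^{1/4}\n{\dt\bu}_{L^2(I_\tau;L^2)}\le C\tau^{-1/2-\eps},\qquad\tau\le T_1 .
\end{equation}
Finally, for time-independent $\bp$ the right-hand side of \eqref{weak} is at most $C(\n\bu_{H^1}+\sqrt{\Lambda K})\n\bp_{H^1}$ in absolute value. Summing \eqref{dyad} over dyadic intervals gives
\begin{equation}\label{init}
\big|(\rho\bu,\bp)(t)-(\rho\bu,\bp)(0)\big|\le Ct^{1/4}\n\bp_{H^1},\qquad\bp\in\bH^1_\sigma .
\end{equation}

\subsection{Proof of Theorem \ref{thm:pull}: uniqueness}
Let $(\bu_i,\vp_i,\mu_i)$, $i=1,2$, be weak solutions with the same data. We write $\rho_i,\nu_i,m_i,\bj_i$ for the corresponding quantities, set $\Lambda=\Lambda_1+\Lambda_2$ and $K=K_1+K_2$, and use $z,\zeta,x,y,D$ from Proposition \ref{prop:CH}(c). Let
\[
\bw=\bu_1-\bu_2,\qquad\bx=m_1\nabla\zeta,\qquad\eta(t)=\n{\rho_1\bw(t)}_{(\bH^1_\sigma)'} .
\]
Then $\dv\bx=-z$ and $\eta$ is bounded. Fix $\eps=\frac1{32}$. Choose $T_1\le1$ such that \eqref{uest} holds for $\bu_2$ and \eqref{loss} holds for problem \eqref{adj} below. For $T_0\in(0,T_1]$ put
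\[
N=\sup_{0<\tau\le T_0}\tau^{-1/2}\n\eta_{L^2(0,\tau)}<\infty .
\]
All constants below are independent of $T_0$, and $\tau\le T_0$. We have $\int_0^\tau\Lambda\le C\tau^{1/2}$. So \eqref{stab} and Lemma \ref{lem:ell}(c) give
\begin{equation}\label{D}
D(\tau)\le C\int_0^\tau\Lambda^{1/2}\eta\,dt\le C\tau^{3/4}N .
\end{equation}

\emph{Step 1: the difference of the fluxes.} On compact subintervals $I$ of $(0,T]$, the function $y$ is bounded, and hence so is $\n{\nabla\zeta}_{L^\infty}$. Since $\dt\vp_i\in L^2(I;L^2)$, difference quotients in the equation for $\zeta$ show that $\zeta\in H^1(I;H^1)$ and $\bx\in H^1(I;\bL^2)$. We write
\[
\bj_1-\bj_2=\dt\bx+\bR .
\]
Since $\dt(\nabla\zeta)=\nabla\dt\zeta-2\bS\nabla\zeta$, we have $\bR=-m_1\nabla\chi+\bR_0$ with $\chi=\mu_1-\mu_2+\dt\zeta$ and
\[
\bR_0=-(m_1-m_2)\nabla\mu_2-m'(\vp_1)\dt\vp_1\nabla\zeta+2m_1\bS\nabla\zeta .
\]
By \eqref{muK} and Lemma \ref{lem:ell}(b), $\n{\bR_0}\le C\sqrt{\Lambda K}\sqrt{xy}$. On the other hand, \eqref{CH} and $\dv\bx=-z$ give $\dv\bR=-\bw\cdot\nabla\vp_1-\dv(z\bu_2)$. Testing this identity with $\chi$ bounds $\n{\nabla\chi}$, and we get
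\[
\n\bR\le C\big(\sqrt{\Lambda K}\sqrt{xy}+\Lambda^{1/2}\eta+y\n{\bu_2}_{H^1}\big).
\]
We have $\n{\sqrt{xy}}_{L^4(I_\tau)}\le D(\tau)$. Thus \eqref{dyad}, \eqref{uest} and \eqref{D} yield
\begin{equation}\label{R}
\n\bR_{L^2(I_\tau;L^2)}\le C\tau^{1/4-\eps}N .
\end{equation}

\emph{Step 2: the dual problem.} Let $t_1\in(0,T_0]$ and $\bp_*\in\bH^1_\sigma$ with $\n{\bp_*}_{H^1}\le1$. Let $\bp$ solve, on $(0,t_1]$,
\begin{equation}\label{adj}
-(\rho_1\dt\bp+\kappa\nabla_{\bj_1}\bp)-2\dv(\nu_1\E\bp)+\nabla q=\rho_1\big(\nabla_{\bu_1}\bp+(\nabla\bp)^T\bu_2-\bO\bp\big),\qquad\bp(t_1)=\bp_* .
\end{equation}
This is \eqref{lin} with $r=C(1+|\bu_1|+|\bu_2|)$. By \eqref{loss} on $[\tau/2,t_1]$ and \eqref{GN}, for $\tau\le t_1$,
\begin{equation}\label{psi}
\n\bp_{C(I_\tau;H^1)}+\n\bp_{L^2(I_\tau;H^2)}+\n\bp_{L^4(I_\tau;W^{1,4})}+\tau^{1/4}\n{\dt\bp}_{L^2(I_\tau;L^2)}\le C\tau^{-\eps}.
\end{equation}
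We subtract the two identities \eqref{weak} and use $\rho_1\bu_1-\rho_2\bu_2=\rho_1\bw+\kappa z\bu_2$. By \eqref{adj}, all terms on the right which contain $\bw$ cancel. With the linear form $\mathcal L(\mathbf h)=(\bu_2,\nabla_{\mathbf h}\bp)-(\bB\mathbf h,\bp)$, we are left with
\begin{equation}\label{diff}
\ddt(\rho_1\bw+\kappa z\bu_2,\bp)=\kappa(z\bu_2,\dt\bp)+\kappa\mathcal L(\bj_1-\bj_2)+\mathcal T_0,
\end{equation}
where
\begin{align*}
\mathcal T_0={}&\kappa(z\bu_2,\nabla_{\bu_2}\bp)-(2(\nu_1-\nu_2)(\E\bu_2+\bS),\E\bp)\\
&+(\nabla\vp_1\otimes\nabla\vp_1-\nabla\vp_2\otimes\nabla\vp_2,\nabla\bp)+\kappa(z(\bO\bu_2-\ba),\bp).
\end{align*}

\emph{Step 3: integration by parts in time.} Since $\dv\bx=-z$, we have
\[
\mathcal L(\bx)=(z\bu_2-\nabla_{\bx}\bu_2-\bB\bx,\bp).
\]
We differentiate the definition of $\mathcal L(\bx)$ and use this formula with $\dt\bp$ in place of $\bp$:
\begin{equation}\label{dL}
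\ddt\mathcal L(\bx)=\mathcal L(\dt\bx)+(\dt\bu_2,\nabla_{\bx}\bp)+(z\bu_2-\nabla_{\bx}\bu_2-\bB\bx,\dt\bp)+\mathcal T_1 .
\end{equation}
Here $\mathcal T_1$ collects the time derivatives of $g$, of its Christoffel symbols and of $\bB$, so that
\[
|\mathcal T_1|\le C\int_\Sigma|\bx|(1+|\bu_2|)(|\bp|+|\nabla\bp|).
\]
To justify \eqref{dL} on a compact interval $I\subset(0,t_1]$, mollify $\bp$ in time. All terms pass to the limit, because $\bu_2,\bp\in\W(I)$, $\bx\in H^1(I;\bL^2)$, and $\bx$ and $z$ are bounded. Now define
\[
Q=(\rho_1\bw+\kappa z\bu_2,\bp)-\kappa\mathcal L(\bx)=(\rho_1\bw,\bp)+\kappa(\nabla_{\bx}\bu_2+\bB\bx,\bp).
\]
By \eqref{diff} and \eqref{dL}, $Q$ is locally absolutely continuous on $(0,t_1]$, and
\begin{equation}\label{dQ}
Q'=\kappa\mathcal L(\bR)-\kappa(\dt\bu_2,\nabla_{\bx}\bp)+\kappa(\nabla_{\bx}\bu_2+\bB\bx,\dt\bp)+\mathcal T_0-\kappa\mathcal T_1 .
\end{equation}

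\emph{Step 4: estimates on $I_\tau$.} Since $\bu_2\in L^4((0,T)\times\Sigma)$, estimates \eqref{R} and \eqref{psi} give
\[
\int_{I_\tau}|\mathcal L(\bR)|\le C\n\bR_{L^2(I_\tau;L^2)}\n\bp_{L^4(I_\tau;W^{1,4})}\le C\tau^{1/4-2\eps}N .
\]
Next, $\n\bx_{L^\infty}\le C\sqrt{xy}$, and so $\n\bx_{L^2(I_\tau;L^\infty)}\le C\tau^{1/4}D(\tau)\le C\tau N$. With \eqref{uest} and \eqref{psi} we obtain
\begin{align*}
\int_{I_\tau}|(\dt\bu_2,\nabla_{\bx}\bp)|&\le C\tau^{-3/4-\eps}\cdot\tau N\cdot\tau^{-\eps},\\
\int_{I_\tau}|(\nabla_{\bx}\bu_2+\bB\bx,\dt\bp)|&\le C\tau^{-1/2-\eps}\cdot\tau N\cdot\tau^{-1/4-\eps}.
\end{align*}
Finally, $\n z_{H^1}+\n\bx\le Cy$ and $\n{\bu_2}_{L^4}^2\le C\n{\bu_2}_{H^1}$. Hence
\[
|\mathcal T_0|+|\mathcal T_1|\le Cy\big(\n{\bu_2}_{H^1}+\Lambda^{1/2}\big)\n\bp_{H^2},
\]
and the integral of this over $I_\tau$ is at most $CD(\tau)\tau^{-1/2-2\eps}$. In total,
\begin{equation}\label{Qest}
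\int_{I_\tau}|Q'|\le C\tau^{1/4-2\eps}N .
\end{equation}

\emph{Step 5: conclusion.} Let $\vartheta=\n\bx_{L^4}(1+\n{\bu_2}_{H^1})$, so that $|Q-(\rho_1\bw,\bp)|\le C\vartheta\n\bp_{H^1}$. By \eqref{GN} and Lemma \ref{lem:ell}(b), $\n\bx_{L^4}\le Cx^{3/4}y^{1/4}$. Therefore
\begin{equation}\label{theta}
\n\vartheta_{L^2(I_\tau)}\le C\tau^{3/8}D(\tau)\,\tau^{-1/2-\eps}\le C\tau^{5/8-\eps}N .
\end{equation}
The two solutions have the same data, so \eqref{init} gives $\eta(t)\le Ct^{1/4}+C\n z_{L^4}\n{\bu_2}\le C(t^{1/4}+y(t))$. By \eqref{D} and \eqref{theta}, each $I_\tau$ contains a time $s$ with $y(s)+\vartheta(s)\le C\tau^{1/8-\eps}N$. At this time \eqref{psi} gives $|Q(s)|\le C\tau^{1/8-2\eps}(1+N)$. Thus $Q\to0$ along a sequence $s\to0$.

Summing \eqref{Qest} over $\tau=2^{-k}t_1$, $k\ge0$, we infer $|Q(t_1)|\le Ct_1^{1/4-2\eps}N$. Taking the supremum over $\bp_*$ yields
\[
\eta(t_1)\le Ct_1^{1/4-2\eps}N+C\vartheta(t_1),\qquad0<t_1\le T_0 .
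\]
Together with \eqref{theta} this implies $N\le CT_0^{1/8-\eps}N$. So $N=0$ if $T_0$ is small. Then $\bw=0$, and $z=0$ by \eqref{D}, on $[0,T_0]$. By weak continuity there is a largest time up to which the two solutions agree. It must be $T$, since the argument can be restarted at any earlier time. Lastly, $\nabla\mu$ is determined by the first equation in \eqref{CH}.

\subsection{Proof of Theorem \ref{thm:pull}: existence and continuous dependence}
We use a semi-Galerkin scheme, as in \cite{Gio}. Let $V_k$ be increasing finite-dimensional subspaces with dense union in $\bH^2_\sigma$, and let $V_k\ni\bu_{0,k}\to\bu_0$ in $\bL^2$. Given $\widetilde\bu\in C([0,T];V_k)$, solve \eqref{CH} with velocity $\widetilde\bu$. Then let $\bu=\mathcal F(\widetilde\bu)\in H^1(0,T;V_k)$ solve the linear system of ordinary differential equations
\[
(\rho\dt\bu+\nabla_{\rho\widetilde\bu+\kappa\bj}\bu+2\rho\bB\bu+\kappa\bB\bj+\rho\ba,\bc)+(2\nu(\E\bu+\bS),\E\bc)=(\nabla\vp\otimes\nabla\vp,\nabla\bc),\quad\bc\in V_k,
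\]
with $\bu(0)=\bu_{0,k}$. By \eqref{LK}, $\mathcal F$ maps bounded sets to bounded subsets of $H^1(0,T;V_k)$, so it is compact. It is also continuous. Indeed, convergence of $\widetilde\bu$ implies, by \eqref{stab} and \eqref{LK}, strong convergence of $\vp$ in $C([0,T];L^2)\cap L^2(0,T;H^1)$ and weak convergence of $\bj$ in $L^2(0,T;\bL^2)$, and this suffices to pass to the limit in the linear system.

Testing with $\bu$ gives
\begin{equation}\label{Ekin}
\ddt E_{\rm kin}+(2\nu(\E\bu+\bS),\E\bu)=(\nabla\vp\otimes\nabla\vp,\nabla\bu)-(\rho\bS\bu+\kappa\bB\bj+\rho\ba,\bu).
\end{equation}
Suppose $\widetilde\bu=\lambda\bu$ with $\lambda\in[0,1]$. We add $\lambda$ times \eqref{Ekin} to \eqref{Efree}, and the capillary terms containing $\nabla\bu$ cancel. The inequalities of Young and Gronwall then bound $\lambda E_{\rm kin}+E_{\rm free}$, and hence $\n{\widetilde\bu}$, independently of $\lambda$ and $k$. Schaefer's theorem provides a fixed point $\bu_k$, with associated $(\vp_k,\mu_k)$. It satisfies \eqref{energy}, and \eqref{weak} for test fields with values in $V_k$. By \eqref{energy}, \eqref{hodge} and Lemma \ref{lem:ell}(a), the sequence is bounded in the spaces of Definition \ref{def:weak}, and $\vp_k$ is bounded in $L^4(0,T;H^2)$.

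Along a subsequence, $\vp_k\to\vp$ in $C([0,T];L^2)\cap L^2(0,T;W^{1,4})$ by the Aubin--Lions lemma. The functions $\mu_k$, $\bj_k$, $\beta_k$ converge weakly, and $\beta\in\partial F(\vp)$ by maximal monotonicity. For $\bc\in\bigcup_lV_l$, the derivative of $(\rho_k\bu_k,\bc)$ is bounded in $L^{4/3}(0,T)$ by \eqref{weak} and \eqref{GN}. So we may assume that these functions converge uniformly. Since a field $\bu\in\bL^2_\sigma$ is determined by the numbers $(\rho\bu,\bc)$, there is $\bu\in C_w([0,T];\bL^2_\sigma)$ with
\begin{equation}\label{wconv}
\bu_k(t_k)\rightharpoonup\bu(t)\ \text{ in }\bL^2\qquad\text{whenever }t_k\to t .
\end{equation}
Interpolation with the bound in $L^2(0,T;\bH^1)$ gives $\bu_k\to\bu$ in $L^2(0,T;\bL^4)$. We can now pass to the limit in \eqref{CH} and \eqref{weak}, and obtain a weak solution.

From \eqref{energy} for the approximations and lower semicontinuity, $E(t)\le E(0)+Ct^{1/2}$. As $E_{\rm free}$ is continuous, $\limsup_{t\to0}E_{\rm kin}(t)\le E_{\rm kin}(0)$. So $\bu$ is strongly continuous at $t=0$. By Section \ref{sec:reg}, $\bu$ is continuous on $(0,T]$ and satisfies \eqref{Ekin} there. Adding \eqref{Efree}, integrating over $(s,t)$ and letting $s\to0$ proves \eqref{energy}.

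Finally, let a sequence of data converge in $\bL^2_\sigma\times H^1$ to $(\bu_0,\vp_0)$ with $\vp_0$ admissible. The same compactness argument applies to the corresponding solutions, and by uniqueness the whole sequence converges. Let $t_k\to t$. The right-hand side of \eqref{energy} converges, and the dissipation is weakly lower semicontinuous. Hence $\limsup_kE_k(t_k)\le E(t)$. Moreover $\int_\Sigma\Psi(\vp_k(t_k))\to\int_\Sigma\Psi(\vp(t))$. So the weak convergence of $(\sqrt{\rho_k}\bu_k,\nabla\vp_k)(t_k)$ in $L^2$, see \eqref{wconv}, is strong. This means convergence in $C([0,T];\bL^2_\sigma\times H^1)$. \qed

\subsection{Proof of Proposition \ref{prop:CH}}\label{sec:CH}
We use the following chain rule. If $\vp$ is an $H^1$-function of space, or of space and time, and $\beta\in L^2$ satisfies $\beta\in\partial F(\vp)$, then $dF(\vp)=\beta\,d\vp$. It follows by Moreau--Yosida approximation and dominated convergence, since $d\vp=0$ almost everywhere on the preimage of the countable set where $\partial F$ is multivalued. In particular,
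\begin{equation}\label{chain}
(\beta,\bu\cdot\nabla\vp)=0\qquad\text{for }\bu\in\bH^1_\sigma,\ \vp\in H^2 .
\end{equation}

\emph{Step 1: stability and uniqueness.} Consider two weak solutions as in (c). By Lemma \ref{lem:ell}(b), $\nabla\zeta\in L^4(0,T;H^1\cap L^\infty)$. We claim that
\begin{equation}\label{dz}
\ddt(z,\zeta)=2\langle\dt z,\zeta\rangle-\langle\dt\vp_1,m'(\vp_1)|\nabla\zeta|^2\rangle+2(m_1\bS\nabla\zeta,\nabla\zeta).
\end{equation}
Let $\mathcal A(\zeta,\chi)=(m_1\nabla\zeta,\nabla\chi)$, and let a superscript $h$ denote evaluation at time $t+h$. Then
\[
(z^h,\zeta^h)-(z,\zeta)=(z^h-z,\zeta^h+\zeta)-(\mathcal A^h-\mathcal A)(\zeta^h,\zeta).
\]
Write $m_1^h-m_1=(\vp_1^h-\vp_1)\widetilde m_h$ with $\widetilde m_h=\int_0^1m'(\vp_1+s(\vp_1^h-\vp_1))\,ds$. The functions $\widetilde m_h\nabla\zeta^h\cdot\nabla\zeta$ are bounded in $L^2(H^1)$ and converge weakly there to $m'(\vp_1)|\nabla\zeta|^2$. The difference quotients of $\vp_1$ and $z$ converge strongly in $L^2(H^{-1})$. This proves \eqref{dz}.

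By \eqref{CH}, with $\bw=\bu_1-\bu_2$,
\[
\langle\dt z,\zeta\rangle=-(\mu_1-\mu_2,z)+(z\bu_2-(m_1-m_2)\nabla\mu_2,\nabla\zeta)-\langle\bw\cdot\nabla\vp_1,\zeta\rangle .
\]
Monotonicity gives $(\mu_1-\mu_2,z)\ge\n{\nabla z}^2-\theta_0\n z^2$. The second term is at most $C\Lambda\n z\n{\nabla\zeta}_{L^\infty}\le C\Lambda xy$. Also $\n{\dt\vp_1}_{H^{-1}}\le C\Lambda$ and $\n{m'(\vp_1)|\nabla\zeta|^2}_{H^1}\le Cxy$. By Young's inequality,
\[
\ddt(z,\zeta)+\tfrac12y^2\le C\Lambda^2x^2+Cx\n{\bw\cdot\nabla\vp_1}_{H^{-1}} .
\]
Since $(z,\zeta)\simeq x^2$ and $\Lambda\in L^2(0,T)$, Gronwall's lemma gives \eqref{stab}, and with it uniqueness. It remains to construct one solution satisfying (a) and (b).

\emph{Step 2: time discretization.} Let $h=T/k$, $t_n=nh$, $\bu^n=h^{-1}\int_{t_{n-1}}^{t_n}\bu$ and $U_n=\n{\bu^n}_{H^1}$. A subscript $n$ on an operator or an energy refers to $g(t_n)$. Starting from $\vp^0=\vp_0$, and with $d^n=(\vp^n-\vp^{n-1})/h$ and $c^n=\bu^n\cdot\nabla\vp^{n-1}$, we solve
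\begin{equation}\label{scheme}
d^n+c^n=\dv(m(\vp^{n-1})\nabla_n\mu^n),\qquad\mu^n=-\Delta_n\vp^n+\beta^n-\theta_0\vp^{n-1},\qquad\beta^n\in\partial F(\vp^n).
\end{equation}
To do so, let $\n\cdot_*$ be the dual seminorm of $\big(\int m(\vp^{n-1})|\nabla_n\cdot|^2\big)^{1/2}$ with respect to mean-free test functions. Minimize the convex functional
\[
\vp\mapsto\frac1{2h}\n{\vp-\vp^{n-1}+hc^n}_*^2+\int_\Sigma\Big(\frac12|\nabla_n\vp|^2+F(\vp)-\theta_0\vp^{n-1}\vp\Big)
\]
under the constraint $\overline\vp=\overline{\vp_0}$. The minimum is a finite convex function of the prescribed mean on $[-1,1]$. It has a subgradient at the interior point $\overline{\vp_0}$, which serves as a Lagrange multiplier. The $L^2$-subdifferential of $\int\frac12|\nabla_n\vp|^2+F(\vp)$ is $-\Delta_n+\partial F$, with domain contained in $H^2$, see \cite{Bre} or Appendix \ref{app:ell}. This gives \eqref{scheme}.

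Let $Y_n=\int_\Sigma m(\vp^{n-1})|\nabla_n\mu^n|^2$ and $\Lambda_n=1+Y_n^{1/2}$. Testing with $\mu^n$ and using convexity and $|\vp^{n-1}|\le1$, we get
\begin{equation}\label{dE}
E_{{\rm free},n}(\vp^n)+\tfrac h2Y_n\le E_{{\rm free},n-1}(\vp^{n-1})+Ch(1+\n{\nabla\vp^{n-1}}^2).
\end{equation}
Hence $\n{\vp^n}_{H^1}+\sum_nh\Lambda_n^2\le C$ and $\n{d^n}_{H^{-1}}\le C\Lambda_n$. Lemma \ref{lem:ell}(a) applies to $\vp^n$ with $\Lambda_n$ for $n\ge1$. In particular $\n{c^n}_{H^1}\le CU_n\Lambda_{n-1}$ for $n\ge2$.

\emph{Step 3: the higher order estimate.} For $n\ge3$ we test \eqref{scheme} with
\[
\mu^n-\mu^{n-1}=-h\Delta_nd^n-(\Delta_n-\Delta_{n-1})\vp^{n-1}+(\beta^n-\beta^{n-1})-h\theta_0d^{n-1}.
\]
We have $(d^n,\beta^n-\beta^{n-1})\ge0$. Applying \eqref{chain} at the steps $n-1$ and $n$ gives
\[
|(c^n,\beta^n-\beta^{n-1})|=h|(\beta^n,\bu^n\cdot\nabla d^n)|\le Ch\Lambda_nU_n\n{\nabla d^n}.
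\]
Moreover, $\n{(\Delta_n-\Delta_{n-1})\vp^{n-1}}_{H^{-1}}\le Ch$ and $|(d^n+c^n,d^{n-1})|\le C\Lambda_n\n{\nabla d^{n-1}}$. Therefore
\[
(d^n+c^n,\mu^n-\mu^{n-1})\ge\tfrac h2\n{\nabla d^n}^2-\tfrac h8\n{\nabla d^{n-1}}^2-Ch(1+U_n^2)\Lambda_n^2-ChU_n^2\Lambda_{n-1}^2 .
\]
For the mobility term,
\begin{align*}
&\int_\Sigma m(\vp^{n-1})\nabla_n\mu^n\cdot\nabla_n(\mu^n-\mu^{n-1})\\
&\qquad\ge\tfrac12(Y_n-Y_{n-1})-Ch\Lambda_{n-1}^2-Ch\Lambda_{n-1}\n{d^{n-1}}\n{\nabla\mu^{n-1}}_{L^\infty}.
\end{align*}
Interpolation, and Lemma \ref{lem:ell}(b) applied to \eqref{scheme} at step $n-1$, give
\[
\n{d^{n-1}}^2+\n{\nabla\mu^{n-1}}_{L^\infty}^2\le C\Lambda_{n-1}\big(\n{\nabla d^{n-1}}+U_{n-1}\Lambda_{n-2}+\Lambda_{n-1}\Lambda_{n-2}\big).
\]
With $\gamma_n=U_n^2+U_{n-1}^2+\Lambda_{n-1}^2+\Lambda_{n-2}^2$ we arrive at
\begin{equation}\label{dY}
Y_n-Y_{n-1}+h\n{\nabla d^n}^2\le\tfrac h2\n{\nabla d^{n-1}}^2+Ch(1+U_n^2)(1+Y_n)+Ch\gamma_n(1+Y_{n-1}).
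\end{equation}
Here $\sum_nh\gamma_n\le C$, and $\max_nhU_n^2\le C\max_n\int_{t_{n-1}}^{t_n}\n\bu_{H^1}^2\to0$ as $h\to0$. We multiply \eqref{dY} by $t_n\le\frac32t_{n-1}$ and sum. For $n=1,2$, Step 2 bounds $t_nY_n$ and $ht_n\n{\nabla d^n}^2$. So for small $h$ the discrete Gronwall lemma yields
\begin{equation}\label{dw}
\max_nt_nY_n+\sum_nht_n\n{\nabla d^n}^2\le C .
\end{equation}
If $\vp_0$ is regular, put $\vp^{-1}=\vp_0$, $\beta^0=\beta_0$, $U_0=0$ and $\Lambda_{-1}=\Lambda_0$, and define $\mu^0$ by the second equation in \eqref{scheme}. Then $d^0=0$, \eqref{dY} holds for all $n\ge1$, and \eqref{dw} holds without the weights $t_n$.

\emph{Step 4: passage to the limit.} Along a subsequence, the interpolants of $\vp^n$ converge strongly in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ by the Aubin--Lions lemma. Those of $\mu^n$ and $\beta^n$ converge weakly in $L^2(0,T;H^1)$ and $L^2(0,T;L^2)$, respectively. By maximal monotonicity the limit is a weak solution, and \eqref{dw} gives \eqref{LK}. Since $\n{\bu\cdot\nabla\vp}_{H^1}\le C\Lambda\n\bu_{H^1}$, Lemma \ref{lem:ell}(b) with $\zeta=\mu$ gives the bounds for $\nabla\mu$ in \eqref{muK}. The bound for $\dt\vp$ follows by interpolation with $\n{\dt\vp}_{H^{-1}}\le C\Lambda$.

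For $t>0$ we test \eqref{CH} with $\mu$. The chain rule and $(\mu,\bu\cdot\nabla\vp)=(\nabla\vp\otimes\nabla\vp,\nabla\bu)$, a consequence of \eqref{chain}, give \eqref{Efree}. Finally, \eqref{dE} implies $E_{\rm free}(t)\le E_{\rm free}(0)+Ct$. Together with weak continuity, this shows that $\vp$ is continuous in $H^1$ at $t=0$ as well. \qed

\subsection{Proof of Proposition \ref{prop:lin}}\label{sec:lin}
\emph{Step 1: existence and uniqueness.} Freeze $g$, $\rho$ and $\nu$ at a time $s\in I$. The form $(2\nu\E\bp,\E\bc)+(\bp,\bc)$ on $\bH^1_\sigma$ defines a positive self-adjoint operator on $\bL^2_\sigma$, equipped with the scalar product $(\rho\,\cdot,\cdot)$. Its domain is $\bH^2_\sigma$, cf.\ \cite[Lemma 7.4]{AGP1}. Indeed, this follows from \eqref{hodge} if $\nu\equiv1$. For Lipschitz $\nu$ it follows by the method of continuity, the a priori estimate being obtained by testing with $\bp$ and $A\bp$. Hence the frozen problem has maximal $L^2$-regularity, uniformly in $s$.

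On $I$ we have $\vp\in C(I;C^1)$, since $\vp\in L^\infty(I;W^{2,4})\cap C(I;L^2)$. We also have $g\in C(I;C^2)$ and $r+|\bj|\in L^4(I\times\Sigma)$. On a short interval $I'\ni s$, the operator in \eqref{lin} therefore differs from the frozen one by an operator of small norm from $\W(I')$, normed so as to include the $C(I';\bH^1)$-norm, to $L^2(I';(\bL^2_\sigma)')$. A Neumann series on finitely many such intervals gives the unique solution. The pressure is recovered from the Helmholtz decomposition.

\emph{Step 2: the material derivative.} Let $\bb=\kappa\bj/\rho$ and $\dot\bp=\dt\bp+\nabla_{\bb}\bp$. Then $\dt\rho+\dv(\rho\bb)=-\bu\cdot\nabla\rho$. By \eqref{muK}, Lemma \ref{lem:ell}(a) and $\Lambda^2\le K$,
\[
\n\bb_{H^2}\le CK,\qquad\n\bb_{H^1}+\n\bb_{L^\infty}\le C\sqrt{\Lambda K}.
\]
Put $\omega=\curl\bp$ and
\[
Y=\int_\Sigma\rho(|\bp|^2+\omega^2)\simeq\n\bp_{H^1}^2,\qquad Z=\n\bp_{H^2}^2,\qquad\ell=\sqrt{\ln(e+K)} .
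\]
Equation \eqref{lin} reads $\pm\rho\dot\bp+\nabla q=\bG$, where $\bG=2\dv(\nu\E\bp)+\mathcal R\bp+\bff$. By \eqref{hodge},
\begin{equation}\label{G}
\n{\bG+\nu A\bp}\le CG_0,\qquad G_0:=\Lambda^{1/2}Y^{1/2}+\n r_{L^4}(YZ)^{1/4}+\n\bff .
\end{equation}
Testing \eqref{lin} with $\dt\bp$ gives
\begin{equation}\label{dtpsi}
\n{\dt\bp}\le C\big(Z^{1/2}+(\sqrt{\Lambda K}+\n r_{L^4}^2)Y^{1/2}+\n\bff\big).
\end{equation}
Next let $\boldsymbol\Theta=\nabla_{\bp}\bb-(\dv\bb)\bp$. The Lie bracket satisfies $\dv[\bb,\bp]=\bb\cdot\nabla\dv\bp-\bp\cdot\nabla\dv\bb$, and therefore $\dot\bp-\boldsymbol\Theta$ is divergence-free. Testing with this field gives $\n{\dot\bp}\le C(\n\bG+\n{\boldsymbol\Theta})$. By \eqref{BG} with $\lambda=K$,
\[
\Lambda^{1/2}\n{\boldsymbol\Theta}\le CK\n\bp_{L^\infty}\le C(K\ell\,Y^{1/2}+Z^{1/2}).
\]
Consequently, for every $\delta>0$,
\begin{equation}\label{baro}
\n{\nabla\vp}_{L^\infty}\n{\dot\bp}\,Y^{1/2}\le\delta Z+C_\delta(K\ell\,Y+G_0^2).
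\end{equation}

\emph{Step 3: the vorticity estimate.} Assume first that $\bp\in C^1(I;\bH^2_\sigma)$. Commuting derivatives, we find
\[
\big|\curl(\rho\dot\bp)-\rho(\dt\omega+\bb\cdot\nabla\omega)\big|\le C\big((1+|\nabla\bb|)|\nabla\bp|+(1+|\bb|)|\bp|+|\nabla\vp||\dot\bp|\big).
\]
Also $(\rho\dot\bp,A\bp)=(\curl(\rho\dot\bp),\omega)$, and
\begin{align*}
(\rho(\dt\omega+\bb\cdot\nabla\omega),\omega)&=\frac12\ddt\int_\Sigma\rho\omega^2-(\rho\omega,\bu\cdot\nabla\omega),\\
(\rho\dot\bp,\bp)&=\frac12\ddt\int_\Sigma\rho|\bp|^2-(\rho\bp,\nabla_{\bu}\bp+\bS\bp).
\end{align*}
Hence
\begin{equation}\label{comm}
\begin{aligned}
\big|\tfrac12Y'-(\rho\dot\bp,\bp+A\bp)\big|\le C\Big(&KY+\int_\Sigma|\nabla\bb||\nabla\bp|^2\\
&+\n\bu_{L^4}Y^{1/4}Z^{3/4}+\n{\nabla\vp}_{L^\infty}\n{\dot\bp}\,Y^{1/2}\Big).
\end{aligned}
\end{equation}
After integration in time, all terms are continuous on $\W(I)$. So $Y$ is absolutely continuous and \eqref{comm} holds for our solution. For $p\ge2$ and $p'=p/(p-1)$, \eqref{GN} gives
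\[
\int_\Sigma|\nabla\bb||\nabla\bp|^2\le\n{\nabla\bb}_{L^p}\n{\nabla\bp}_{L^{2p'}}^2\le C\sqrt p\,KY^{1-1/p}Z^{1/p}\le\delta Z+C_\delta(\sqrt p\,K)^{p'}Y .
\]
We choose $p=2+\ln K$, so that $(\sqrt p\,K)^{p'}\le CK\ell$.

The field $\bp+A\bp$ is divergence-free. So \eqref{G} and \eqref{hodge} give, for some $c>0$,
\[
\pm(\rho\dot\bp,\bp+A\bp)=(\bG,\bp+A\bp)\le-cZ+CG_0^2 .
\]
We combine this with \eqref{baro} and \eqref{comm}, and use $G_0^2\le\delta Z+C_\delta(\Lambda+\n r_{L^4}^4)Y+C\n\bff^2$. The result is
\begin{equation}\label{gron}
\pm Y'+cZ\le C\big(K\ell+\n\bu_{L^4}^4+\n r_{L^4}^4\big)Y+C\n\bff^2 ,
\end{equation}
with constants independent of $I$.

\emph{Step 4: the loss.} Let $T_1\le1/e$ and $\sigma=\int_0^{T_1}tK^2\,dt$. Where $K>t^{-2}$, we have $\ell\le2K^{1/2}\le2tK$. Where $K\le t^{-2}$, we have $\ell^2\le3\ln(1/t)$. Therefore
\[
\int_{t_0}^{T_1}K\ell\,dt\le2\sigma+\sigma^{1/2}\Big(\int_{t_0}^1\frac{3\ln(1/t)}t\,dt\Big)^{1/2}\le2\sigma+2\sigma^{1/2}\ln\frac1{t_0}.
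\]
The other coefficients in \eqref{gron} are integrable on $(0,T)$. By \eqref{LK}, $\sigma\to0$ as $T_1\to0$. So for small $T_1$ the Gronwall factor in \eqref{gron} is at most $Ct_0^{-2\eps}$. This bounds the first two terms in \eqref{loss}. The third is then bounded by \eqref{dtpsi} and \eqref{dyad}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The field $\bu_0=\bv_0-\hu(0)$ belongs to $\bL^2_\sigma$. We apply Theorem \ref{thm:pull} and set $\bv=\bu+\hu$. This gives (i) and (ii). Since $\dt^\circ$ and $\dt^\bullet$ differ by a derivative along $\hu$, statement (iii) follows from Section \ref{sec:reg}, Proposition \ref{prop:CH}(b) and Lemma \ref{lem:ell}(a). This includes the case $\tau=0$ for regular data.

For (iv) we use, as is customary in two dimensions, the growth of the $L^p$-norms of $\beta$, cf.\ \cite{CEGP,GalP}. On $[\tau,T]$ the function $\Lambda$ is bounded. So, for almost every $t$, $\n{\nabla\vp}_{L^\infty}\le C$ and $\n\beta_{L^p}\le C\sqrt p$ for all $p\ge2$. Let $\delta\in(0,e^{-2})$ and suppose that $\vp(t)>1-\delta/2$ at some point. Then $\vp(t)\ge1-\delta$ on a geodesic ball of area at least $c\delta^2$, and on this ball $\beta\ge F'(1-\delta)$. With $p=|\ln\delta|$ we obtain
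\[
F'(1-\delta)\le C\sqrt p\,(c\delta^2)^{-1/p}\le C\sqrt{|\ln\delta|},
\]
where $C$ is independent of $t$ and $\delta$. By \eqref{growth} there is a $\delta$ which violates this inequality. For this $\delta$ we have $\vp\le1-\delta/2$ for almost all $t\in[\tau,T]$, and by continuity for all of them. The lower bound is proved in the same way. \qed

\appendix
\section{On two elliptic problems}\label{app:ell}
We prove Lemma \ref{lem:ell}.

(a) Let $\varrho=1-|\overline\vp|$. Convexity gives $\beta(\overline\vp\pm\varrho-\vp)\le F(\overline\vp\pm\varrho)-F(\vp)\le C$, and hence $\varrho|\beta|\le\beta(\vp-\overline\vp)+C$. We have $(\beta,\vp-\overline\vp)\le(f-\overline f,\vp-\overline\vp)\le C\Lambda$ and $\overline f=\overline\beta$. Thus $\n f_{H^1}\le C\Lambda$.

Let $\beta_k$ be the Yosida approximations of $\partial F$. They are Lipschitz and nondecreasing, and $\beta_k(0)=0$. Let $\vp_k\in H^3$ solve
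\[
\vp_k-\Delta\vp_k+\beta_k(\vp_k)=\widetilde f:=f+\vp .
\]
Testing with $\vp_k-\Delta\vp_k$ bounds $\vp_k$ in $H^2$ and $\beta_k(\vp_k)$ in $L^2$. By maximal monotonicity, every limit point solves $\phi-\Delta\phi+\partial F(\phi)\ni\widetilde f$. This inclusion has at most one solution, so $\vp_k\rightharpoonup\vp$ in $H^2$ and $\beta_k(\vp_k)\rightharpoonup\beta$ in $L^2$. In particular $\vp_k\to\vp$ in $H^1$. Testing with $-\Delta\vp_k$ and with $|\beta_k(\vp_k)|^{p-2}\beta_k(\vp_k)$ gives, in the limit,
\[
\n{\Delta\vp}^2\le\n{\nabla f}\n{\nabla\vp},\qquad\n\beta_{L^p}\le\n f_{L^p}.
\]
With \eqref{GN} and elliptic regularity, this proves all assertions of (a) except the bound for $\n{\nabla\vp}_{L^\infty}$.

For that bound, differentiate the equation. The field $\mathbf y=\nabla\vp_k$ satisfies
\[
-\Delta\mathbf y+(1+\beta_k'(\vp_k))\mathbf y=\nabla\widetilde f-\mathcal K\mathbf y,
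\]
where $\Delta$ is the connection Laplacian. Since $\beta_k'\ge0$, Kato's inequality yields $(\Lambda-\Delta)|\mathbf y|\le|\nabla\widetilde f|+C\Lambda|\mathbf y|$ in the weak sense. The resolvent $(\Lambda-\Delta)^{-1}$ preserves positivity. Its norm is at most $\Lambda^{-1}$ on $L^2$ and at most $C$ from $L^2$ to $H^2$. By \eqref{GN} it is therefore at most $C\Lambda^{-1/2}$ from $L^2$ to $L^\infty$. Hence
\[
\n{\nabla\vp_k}_{L^\infty}\le C\Lambda^{-1/2}\big(\n{\nabla\widetilde f}+\Lambda\n{\nabla\vp_k}\big),
\]
and in the limit $\n{\nabla\vp}_{L^\infty}\le C\Lambda^{1/2}$.

(b) Testing with $z$ gives $\n z^2\le Cx\n{\nabla z}$. Next,
\[
-\Delta\zeta=\big(z+m'(\vp)\nabla\vp\cdot\nabla\zeta\big)/m(\vp).
\]
So $\n{\nabla\zeta}_{H^1}\le C(\n z+\Lambda^{1/2}x)\le C\sqrt{xy}$. The right-hand side of the equation then lies in $L^4$, whence $\nabla\zeta\in L^\infty$, and so it lies in $H^1$. By (a) and \eqref{GN},
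\begin{align*}
\n{\nabla\zeta}_{H^2}&\le Cy+C\Lambda^{1/2}\big(\n z+\n{\nabla\zeta}_{H^1}+\n{\nabla\zeta}_{L^\infty}\big)\\
&\le Cy+C(\Lambda x)^{1/2}\n{\nabla\zeta}_{H^2}^{1/2}.
\end{align*}
Thus $\n{\nabla\zeta}_{H^2}\le Cy$, and $\n{\nabla\zeta}_{L^\infty}^2\le Cxy$ by \eqref{GN}.

(c) Given $\chi\in H^1$, let $\mathbf h\in\bL^2_\sigma$ solve $(\rho\mathbf h,\bc)=(\vp\nabla\chi,\bc)$ for all $\bc\in\bL^2_\sigma$. Then $\n{\mathbf h}\le C\n{\nabla\chi}$ and $\curl(\rho\mathbf h-\vp\nabla\chi)=0$. It follows that $|\curl\mathbf h|\le C|\nabla\vp|(|\mathbf h|+|\nabla\chi|)$. By (a) and \eqref{hodge}, $\n{\mathbf h}_{H^1}\le C\Lambda^{1/2}\n{\nabla\chi}$. Since $\langle\bw\cdot\nabla\vp,\chi\rangle=-(\vp\nabla\chi,\bw)=-(\rho\bw,\mathbf h)$, the claim follows. \qed

\section{Computations for the pullback equations}\label{app:pull}
Let $\mathbf V=\bv-\hu$ and $\mathbf M=\rho\mathbf V+\bJ_\rho$. Then $\dv_\Gamma\mathbf V=0$ and $\dt^\circ\vp+\bv\cdot\nabla_\Gamma\vp=\dt^\bullet\vp+\mathbf V\cdot\nabla_\Gamma\vp$, which gives \eqref{CH}. Since $\bP\dt^\bullet\bv=\bP\dt^\circ\bv+\nabla_{\hu}\bv$ and $\rho\bv+\bJ_\rho=\mathbf M+\rho\hu$, we have
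\[
\rho\bP\dt^\circ\bv+\nabla_{\rho\bv+\bJ_\rho}\bv+\vn\bH(\rho\bv+\bJ_\rho)-\tfrac\rho2\nabla_\Gamma\vn^2=\rho\bP\dt^\bullet\mathbf V+\nabla_{\mathbf M}\mathbf V+\bB\mathbf M+\rho\ba .
\]
Differentiating $\dt X_t=\mathbf W\circ X_t$ in space shows that $\bP\dt(dX_t)=\bB\,dX_t$. This proves the formula for $\dt g$ in \eqref{geo}. For $\mathbf V\circ X_t=dX_t\bu$ it also gives $\bP\dt^\bullet\mathbf V=dX_t\dt\bu+\bB\mathbf V$. Finally, $\E_S(\bv)+\vn\bH=\E_S(\mathbf V)+\bS$, and on tangential tensors $\bP\dv_\Gamma$ is the Riemannian divergence. As $X_t$ is an isometry from $(\Sigma,g(t))$ onto $\Gamma(t)$, we obtain \eqref{NS}.

\end{document}
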